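\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CR}[1]{\textsf{\textup{cr}}(#1)}
\newcommand{\MCR}[1]{\textsf{\textup{mcr}}(#1)}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Minor Crossing Number Without the Structure Theorem]
{Linear Minor Crossing Number\\ Without the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graph drawing, minor crossing number, graph minor, treewidth, disjoint paths}

\begin{abstract}
Bokal, Fijav\v{z} and Wood showed that graphs excluding a fixed minor have
minor crossing number linear in the number of vertices. Their argument depends
on the graph minor structure theorem. We give an elementary proof, based on
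random paths and the two paths theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a graph\footnote{Graphs are finite and simple. We write $|G|$ and $\|G\|$
for the numbers of vertices and edges of $G$, and $\Delta(G)$ for its maximum
degree. A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no
edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is
$|L\cap R|$.} $G$, the \emph{crossing number} $\CR{G}$ is the least number of
crossings with which $G$ can be drawn in the plane. A classical way to bound it
is to cut $G$ along a small separator and draw the parts recursively \cite{BL}.
For an $n$-vertex graph of bounded degree with an excluded
minor\footnote{A \emph{model} of $H$ in $G$ consists of disjoint connected
subgraphs of $G$, called \emph{branch sets}, one for each vertex of $H$, such
that the branch sets of adjacent vertices are joined by an edge. If there is
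such a model then $H$ is a \emph{minor} of $G$, and otherwise $G$ is
\emph{$H$-minor-free}.}, each level of such a recursion may contribute on the
order of $n$ crossings, so the method does not directly give a linear bound.
Wood and Telle obtained one by other means.

\begin{theorem}[\cite{WT}]
\label{thm:WT}
For each fixed graph $H$, all $H$-minor-free graphs $G$ satisfy
$\CR{G}=\Oh{\Delta(G)^2|G|}$.
\end{theorem}

Dujmovi\'c, Kawarabayashi, Mohar and Wood \cite{DKMW} later replaced
$\Delta(G)^2$ by $\Delta(G)$. Both proofs rest on the graph minor structure
theorem of Robertson and Seymour \cite{RS16}.

\subsection{Minor Crossing Number}

The \emph{minor crossing number} $\MCR{G}$, introduced by Bokal, Fijav\v{z} and
Mohar \cite{BFM}, is the least value of $\CR{J}$ over all graphs $J$ that have
$G$ as a minor. The purpose of this paper is to give a simpler proof of the
following theorem of Bokal, Fijav\v{z} and Wood.

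\begin{theorem}[\cite{BFW}]
\label{thm:main}
For each graph $H$ there exists $c(H)$ such that $\MCR{G}\leq c(H)\,|G|$ for
all $H$-minor-free graphs $G$.
\end{theorem}

The proof in \cite{BFW} starts from the planar decompositions that Wood and
Telle \cite{WT} derive from the structure theorem, and we know of no earlier
proof that avoids that theorem. The proof below involves no surfaces, vortices
or clique-sums, and it needs neither the grid theorem nor the flat wall theorem.
Apart from two textbook facts about treewidth, it uses only
Lemmas~\ref{lem:Mader}--\ref{lem:web}, each of which has a proof of at most a
few pages.

The idea is to make the recursion pay for itself. In a graph of treewidth $k$, a
cut through $\Oh{k}$ vertices costs $\Oh{k^2}$ crossings. We show that some such
cut either increases the sum of the squares of the treewidths of the parts, or
isolates $\Omega(k^2)$ pieces that are arranged in a planar way. Either outcome
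covers the cost. To find the planar arrangement, we try to build a complete
minor from random paths. These paths come close to each other only in pairs.
Some pair must then be impossible to untangle, and the two paths theorem says
that planarity is the only obstacle.

The alternative between untangling and planarity comes from the flat wall
theorem \cite{RS13,KTW}. That theorem, combined with the linear grid theorem
\cite{DH,KK}, is the closest earlier relative of our main lemma
(Lemma~\ref{lem:main}). Reed and Wood \cite{RW} built complete minors by
choosing one random path from each of several families. The set $Z$ in the proof
of Lemma~\ref{lem:main} gives a well-linked decomposition in the spirit of
\cite{CKS}, and the free sets used there are modelled on the matroid of a tangle
\cite{RS10}. Our planar splits are a variant of the planar decompositions of
\cite{WT,BFW}, and Lemma~\ref{lem:leaves} uses the layering method of
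\cite{LT,Baker}.

\section{Splits}

A \emph{split} of a graph $G$ is a family of edge-disjoint subgraphs
$G_1,\dots,G_p$, called \emph{pieces}, whose union is $G$. Every piece is
required to have at least one edge and no isolated vertex. A vertex is
\emph{shared} if it lies in more than one piece. The split is \emph{planar of
width $q$} if there is a connected planar graph $D$ with $\Delta(D)\leq3$ and
$|D|\leq6p$, and a \emph{bag} of at most $q$ vertices of $G$ at each node of
$D$, such that:
\begin{itemize}
\item there are distinct nodes $x_1,\dots,x_p$ such that the bag at $x_i$
contains every shared vertex of $G_i$, and
\item for each shared vertex $v$, the nodes whose bags contain $v$ induce a
connected subgraph of $D$.
\end{itemize}

We now list the known results that will be used to find splits. Let $\tau(G)$ be
the treewidth of $G$ plus one; that is, the size of a largest bag in an optimal
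tree decomposition. The following facts are
standard.\footnote{For (T2), each member of the family occupies a subtree of the
decomposition tree. Either fewer than $m$ nodes meet all these subtrees, and we
take the union of their bags, or $m$ of the subtrees are disjoint. In the latter
case, separate these $m$ subtrees by $m-1$ tree edges that lie in none of them,
and for each such edge take the intersection of the bags at its ends.}
\begin{itemize}
\item[(T1)] Given non-negative weights on $V(G)$, there is a set $Y$ of at most
$\tau(G)$ vertices such that each component of $G-Y$ has at most half of the
total weight. Consequently $Y=L\cap R$ for a separation $(L,R)$ in which
$L\setminus R$ and $R\setminus L$ each have at most two thirds of the total
weight.
\item[(T2)] Given a family of connected subgraphs of $G$ and an integer
$m\geq1$, there is a set $Y$ of at most $m\tau(G)$ vertices such that either $Y$
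meets every member of the family, or $m$ distinct components of $G-Y$ each
contain a member.
\end{itemize}

\begin{lemma}[\cite{Mader}]
\label{lem:Mader}
For each $t$ there exists $d$ such that every non-empty $K_t$-minor-free graph
has a vertex of degree at most $d$.
\end{lemma}

Thus a $K_t$-minor-free graph $G$ has an orientation with all out-degrees at
most $d$, and $\|G\|\leq d|G|$.

\begin{lemma}[\cite{LT}]
\label{lem:LT}
In a planar graph $D$ with non-negative vertex weights, one can delete at most
$\sqrt{8|D|}$ vertices so that each remaining component has at most two thirds
of the total weight.
\end{lemma}

The next lemma, due to Leaf and Seymour, is an application of Menger's theorem.

\begin{lemma}[\cite{LS}]
\label{lem:LS}
Let $T$ be a tree and let $G$ be a graph with $\tau(G)\geq\frac32|T|$. Then $G$
has a separation $(V_1,V_2)$ of order $|T|$ such that:
\begin{itemize}
\item $G[V_1]$ contains a model of $T$ in which each branch set has exactly one
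vertex in $V_1\cap V_2$, and
\item any two disjoint subsets of $V_1\cap V_2$ of the same size $r$ are joined
by $r$ disjoint paths in $G[V_2]$ with no internal vertex in $V_1\cap V_2$.
\end{itemize}
\end{lemma}

Our only source of planarity is the two paths theorem. The following form is
Thomassen's statement that a graph without the two paths is a spanning subgraph
of a `web'.

\begin{lemma}[\cite{Seymour,Thomassen}]
\label{lem:web}
Let $a,b,a',b'$ be distinct vertices of a graph $U$, such that every $a$--$a'$
path meets every $b$--$b'$ path. Then there is a plane graph $P$ with
$V(P)\subseteq V(U)$, whose outer face is bounded by the cycle $aba'b'$ and
whose inner faces are triangles, with the following property. The edges of $U$
can be distributed among the inner faces of $P$ so that, if $U_f$ is the
(possibly empty) graph formed by the edges given to $f$, then each vertex of
$U_f$ that lies in $P$ or in another $U_g$ is a corner of $f$.
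\end{lemma}

\section{Splits and Excluded Minors}

This section proves the main lemma, which does not mention drawings.

\begin{lemma}
\label{lem:main}
For all integers $t\geq5$ and $\lambda\geq1$ there exists $C\geq5$ with the
following property. Every $K_t$-minor-free graph $G$ with $k:=\tau(G)\geq C$ has
a set $Z$ of at most $Ck$ vertices such that:
\begin{itemize}
\item[\textup{(a)}] $G-Z$ has distinct components $X_1,\dots,X_m$ with $m\leq C$
and $\sum_i\tau(X_i)^2\geq\lambda k^2$, or
\item[\textup{(b)}] some subgraph $G'$ of $G$ has a planar split of width $C$
with at least $k^2/C$ pieces, and $Z$ contains every vertex of $G'$ that is
incident with an edge outside $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\varepsilon>0$ small in terms of $t$ and $\lambda$, and then
$\gamma\in(0,1)$ small in terms of $t,\lambda,\varepsilon$; the two requirements
appear in Step~5. Implicit constants depend only on these four numbers, and $k$
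is assumed to be large in terms of them. Let $d$ be given by
Lemma~\ref{lem:Mader}.

\Step{Step 1. Families of paths.}
Let $r:=\lfloor k/(2t)\rfloor\geq k/(3t)$. Apply Lemma~\ref{lem:LS} to the tree
obtained from $t$ disjoint stars, each with $r$ leaves, by joining their centres
in a path. Partition $V_1\cap V_2$ into sets $T_0,T_1,\dots,T_t$, where $T_0$
corresponds to the $t$ centres and $T_i$ to the leaves of the $i$-th star. Let
$K_t$ have vertex set $\{1,\dots,t\}$. Then
\begin{equation}
\label{eq:nolink}
\text{$G[V_2]-T_0$ does not contain disjoint paths, one from $T_i$ to $T_j$ for
each $ij\in E(K_t)$.}
\end{equation}
Indeed, such paths would give a $K_t$ minor when combined with the branch sets
of their ends and of the centres.

For each $e=ij\in E(K_t)$, fix a family $\mathcal{P}_e$ of $r$ disjoint paths
from $T_i$ to $T_j$ in $G[V_2]-T_0$. The union $Q$ of all these paths has
maximum degree at most $t^2-1$.

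\Step{Step 2. The cut.}
Apply (T2), with $m=\lceil\lambda/\varepsilon^2\rceil$, to the connected
subgraphs $X$ with $\tau(X)>\varepsilon k$. The second outcome gives (a). So we
may assume that there is a set $Z_0$ of $\Oh{k}$ vertices with
$\tau(G-Z_0)\leq\varepsilon k$. Add $V_1\cap V_2$ to $Z_0$.

For $Z\supseteq Z_0$, a \emph{port} of a component $X$ of $G-Z$ is an edge of
$Q$ between $X$ and $Z$. A set or subgraph \emph{holds} the port if it contains
its end in $X$. Let $w(X)$ be the number of ports of $X$. Fix $Z\supseteq Z_0$
that minimises
\[
\Phi(Z):=(\gamma k)^{1/2}|Z|+\sum_X w(X)^{3/2},
\]
where the sum is over the components of $G-Z$. Then
\[
\Phi(Z)\leq\Phi(Z_0)\leq k^{1/2}|Z_0|+(t^2|Z_0|)^{3/2}\leq\varphi k^{3/2}
\]
for a constant $\varphi$ that does not depend on $\gamma$. In particular
$|Z|=\Oh{k}$. Call a component $X$ of $G-Z$ \emph{large} if $w(X)\geq\gamma k$,
and \emph{small} otherwise. The number $N$ of large components is $\Oh{1}$, and
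\begin{equation}
\label{eq:small}
\sum_{X\text{ small}}w(X)^2\leq\varphi\gamma^{1/2}k^2.
\end{equation}

We claim that if $X$ is large and $Y\subseteq V(G)$ satisfies $6t^2|Y|<w(X)$,
then
\begin{equation}
\label{eq:robust}
\text{some component $X^Y$ of $X-Y$ holds all but at most $3t^2|Y|$ ports of $X$.}
\end{equation}
We may assume that $Y\subseteq V(X)$. Let $w:=w(X)$ and $y:=|Y|$. If $Y$ is
added to $Z$, then the components of $X-Y$ have at most $w+(t^2-1)y$ ports in
total. Let $X^Y$ be one with the most ports, say $w'$. By the choice of $Z$,
\[
w^{3/2}\leq y\sqrt{w}+\big(w+(t^2-1)y\big)\sqrt{w'}.
\]
Hence $\sqrt{w'/w}\geq1-t^2y/w$, and so $w'\geq w-2t^2y$. At most $t^2y$ of
these $w'$ edges end in $Y$, which proves \eqref{eq:robust}. Since $X^Y$ holds
more than half of the ports of $X$, it is unique, and it can only shrink as $Y$
grows.

Comparing \eqref{eq:robust} with (T1) shows that $w(X)\leq6t^2\tau(X)$ for every
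large $X$. Thus, unless the large components satisfy (a), we have
\begin{equation}
\label{eq:large}
w(X)\leq6t^2\varepsilon k\ \text{ for all large $X$,}\qquad\text{and}\qquad
\sum_{X\text{ large}}w(X)^2\leq36t^4\lambda k^2.
\end{equation}

\Step{Step 3. Adjacent components.}
Let $q:=N^2+5t^2|Z|/r+t+3=\Oh{1}$. For a set $Y$ of $\Oh{1}$ vertices, let
$\Gamma_Y$ be the graph on the large components in which $X_1$ and $X_2$ are
adjacent if $X_1^Y$ and $X_2^Y$ have a common neighbour outside $Y$. Such a
neighbour lies in $Z$. As $Y$ grows, $\Gamma_Y$ can only lose edges. Starting
from the empty set, add at most $q$ vertices at a time for as long as this
destroys an edge. We obtain a set $A$ with $|A|\leq qN^2$ such that
$\Gamma:=\Gamma_A$ satisfies
\begin{equation}
\label{eq:stable}
\Gamma_{A\cup Y}=\Gamma\quad\text{whenever }|Y|\leq q.
\end{equation}
In particular, each edge of $\Gamma$ is witnessed by more than $N^2$ common
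neighbours. So distinct edges can be given distinct witnesses, and $\Gamma$ is a
minor of $G$. Orient $\Gamma$ with all out-degrees at most $d$.

\Step{Step 4. Free sets.}
Let $\kappa:=3t^2(|A|+3)=\Oh{1}$, and let $X$ be large. A separation $(L,R)$ of
$X^A$ is \emph{light} if $L$ holds fewer than half of the ports of $X$. If a
light separation has order at most $3$, then $R\setminus L$ holds all but at
most $\kappa$ ports of $X$, by \eqref{eq:robust}. A set $I\subseteq V(X^A)$ is
\emph{free} if $|I\cap L|\leq|L\cap R|$ for every light separation $(L,R)$. If
$I$ is free and $Y$ is a set of at most three vertices of $G$, then
\begin{equation}
\label{eq:free}
\text{at most $|Y\cap V(X)|$ vertices of $I$ lie outside $X^{A\cup Y}$,}
\end{equation}
as is seen by taking $L=V(X^A)\setminus V(X^{A\cup Y})$ and
$L\cap R=Y\cap V(X^A)$.

We claim that if $I$ is free and $|I|\leq3$, then for all but at most $\kappa$
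ports of $X$, the end of the port in $X$ extends $I$ to a larger free set. Call
a light separation \emph{tight} if $|I\cap L|=|L\cap R|$. For example,
$(I,V(X^A))$ is tight. If $(L,R)$ and $(L',R')$ are tight, then $L\cup L'$ holds
at most $2\kappa$ ports, so $(L\cup L',R\cap R')$ and $(L\cap L',R\cup R')$ are
light. Their orders add up to
\[
|L\cap R|+|L'\cap R'|=|I\cap(L\cup L')|+|I\cap L\cap L'|,
\]
so both are tight. Hence there is a tight separation $(L,R)$ such that $L$
contains the first side of every tight separation. Each vertex of $R\setminus L$
extends $I$ to a larger free set, and the claim follows.

\Step{Step 5. Random walks.}
For $e=ij\in E(K_t)$, direct the paths of $\mathcal{P}_e$ from $T_i$ to $T_j$,
and contract each component of $G-Z$ to a single node. From the resulting
directed multigraph, delete the edges of directed cycles (including loops) until
none remains. Each vertex of $T_i$ still has one outgoing edge, and in-degree
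equals out-degree at every node outside $T_i\cup T_j$. Let $W_e$ be the walk
that starts at a uniformly random vertex of $T_i$, and follows uniformly random
outgoing edges until it reaches $T_j$. Choose the walks $W_e$ independently.

By induction along a topological order, $W_e$ uses each remaining edge with
probability $1/r$. So it visits a given vertex of $Z$ with probability at most
$1/r$, and a given component $X$ with probability $n_e(X)/r$, where
$n_e(X)\leq\min\{w(X),r\}$ is the out-degree of $X$. We claim that each of the
following statements fails with probability at most $\frac15$.
\begin{itemize}
\item[(i)] No two walks visit the same vertex of $Z$ or the same small
component.
\item[(ii)] If two walks visit a large component $X$, then no third walk visits
$X$ or an out-neighbour of $X$ in $\Gamma$.
\item[(iii)] Altogether the walks visit at most $5t^2|Z|/r$ vertices of $Z$.
\item[(iv)] If two walks visit a large component $X$, then the four vertices at
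which they enter and leave $X$ are distinct and form a free set.
\end{itemize}
By \eqref{eq:large}, statement (ii) fails with probability at most
\[
t^6\cdot\frac{36t^4\lambda k^2}{r^2}\cdot(d+1)\,\frac{6t^2\varepsilon k}{r}.
\]
Since $k/r\leq3t$, this is at most $\frac15$ for a suitable $\varepsilon$. By
\eqref{eq:small}, statement (i) fails with probability at most
$t^4(|Z|+\varphi\gamma^{1/2}k^2)/r^2$, which is at most $\frac15$ for a suitable
$\gamma$ and all large $k$. Markov's inequality deals with (iii). For (iv),
condition on $W_e$ and $W_f$ both visiting $X$. Their four ports at $X$ are then
independent, and each is uniform on a set of $n_e(X)$ or $n_f(X)$ ports. Reveal
them one at a time. By Step~4, the probability that $e,f,X$ violate (iv) is at
most
\[
\frac{n_e(X)\,n_f(X)}{r^2}\left(\frac{2\kappa}{n_e(X)}+\frac{2\kappa}{n_f(X)}\right)
\leq\frac{4\kappa}{r},
\]
and there are $\Oh{1}$ such triples. This proves the claim. Fix walks that
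satisfy (i)--(iv).

\Step{Step 6. Untangling.}
Let $B\subseteq Z$ consist of $T_0$ and the vertices of $Z$ on the walks. By
(iii), $|B|\leq q-3$. Consider the subgraph of $\Gamma$ induced by the large
components that are visited by two walks, and call the vertex sets of its
components \emph{clusters}. By (ii), all members of a cluster are visited by the
same two walks and by no other.

For a cluster $\CC$, let $G_\CC$ be the graph formed by all edges of $G$ with an
end in $X^A$ for some $X\in\CC$, and let $U_\CC:=G_\CC-(A\cup B)$. Each $U_\CC$
is connected by \eqref{eq:stable}, and these graphs are pairwise disjoint by the
definition of $\Gamma$. They avoid $B$, as well as every component of $G-Z$ that
is not in a cluster. They lie in $G[V_2]-T_0$, because every component with a
port lies in $V_2\setminus V_1$.

Regard each cluster as a single node, and shorten each walk so that it visits
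each node at most once. We try to expand the shortened walks into disjoint paths
of $G$. A component that is not in a cluster is used by at most one walk, which
we route through it. If a cluster $\CC$ is used by only one shortened walk, then
we route that walk through $U_\CC$. If $\CC$ is used by two, then one enters and
leaves at vertices $a,a'$ of $U_\CC$, and the other at vertices $b,b'$. These
four vertices are distinct by (iv), and we look for disjoint $a$--$a'$ and
$b$--$b'$ paths in $U_\CC$.

By \eqref{eq:nolink}, this fails for some cluster $\CC$. Apply
Lemma~\ref{lem:web} to $U:=U_\CC$ and $a,b,a',b'$, to obtain $P$ and the graphs
$U_f$. Let $D$ be the dual of $P$ with the outer face removed. Then $D$ is
connected and planar, $\Delta(D)\leq3$, and $|D|<2|P|$. The inner faces at any
vertex of $P$ induce a connected subgraph of $D$.

For each vertex $v$ of $U$, choose a face $f(v)$ such that $U_{f(v)}$ has an
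edge at $v$. Take the non-empty graphs $U_f$ as pieces, and add each edge of
$G_\CC$ from a vertex $v$ of $U$ to $A\cup B$ to the piece $U_{f(v)}$. This is a
split of $G':=G_\CC$. Every vertex $v$ of $P$ is a corner of $f(v)$, so there
are at least $|P|/3\geq|D|/6$ pieces. Let the bag at $f$ consist of $A\cup B$
and the corners of $f$. These bags show that the split is planar of width
$\Oh{1}$. Every vertex of $G'$ that is incident with an edge outside $G'$ lies
in $Z\cup A$. So (b) holds for the set $Z\cup A$, provided that
$|D|=\Omega(k^2)$.

\Step{Step 7. Counting the faces.}
Let $Y$ be the set of three corners of an inner face $f$. By \eqref{eq:stable}
applied to $B\cup Y$, the graphs $X^{A\cup Y}$ with $X\in\CC$ all lie in one
component $U'$ of $U-Y$. By (iv) and \eqref{eq:free}, at most three of
$a,b,a',b'$ lie outside $U'$. So $U'$ contains a vertex of $P$. On the other
hand, $U_f-Y$ is a union of components of $U-Y$ and contains no vertex of $P$.
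Hence $U_f$ is disjoint from $U'$, and so it holds at most $\kappa$ ports of
each $X\in\CC$.

Now fix $X\in\CC$. For each port of $X$ held by a vertex $v$ of $X^A$, put one
unit of weight on the node $f(v)$ of $D$. Let $F$ be the set of nodes deleted in
Lemma~\ref{lem:LT}, and now let $Y$ be the set of all corners of faces in $F$. A
vertex outside $Y$ that lies in both $U_f$ and $U_g$, where $f\neq g$, is a
corner of both faces, so $f$ and $g$ are in the same component of $D-F$. Thus a
component of $U-Y$ either meets just one $U_f$, or meets only graphs $U_f$ with
$f$ in a single component of $D-F$. Either way it holds at most $\frac23w(X)$
ports of $X$. By \eqref{eq:robust}, this implies that
\[
3t^2|A\cup Y|\geq\tfrac13w(X)\geq\tfrac13\gamma k.
\]
Since $|A|=\Oh{1}$ and $|Y|\leq3\sqrt{8|D|}$, we conclude that
$|D|=\Omega(k^2)$.
\end{proof}

\section{Splits and Minor Crossing Number}

To combine drawings of the pieces of a split, we need access to their shared
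vertices. For $S\subseteq V(G)$, consider drawings in a closed disc of graphs
that contain a model of $G$, such that the branch set of each $v\in S$ has a
vertex on the boundary of the disc. Call one such vertex the \emph{terminal}
labelled $v$. Let $\MCR{G,S}$ be the least number of crossings in such a
drawing. Then $\MCR{G,\emptyset}=\MCR{G}$.

Given $S$ and a split $G_1,\dots,G_p$ of $G$, we always write $S_i$ for the set
of vertices of $G_i$ that are shared or belong to $S$. The \emph{cost} of the
split is
\[
\MCR{G,S}-\sum_i\MCR{G_i,S_i}.
\]
Given labelled points on a circle, a \emph{junction} joins the points with each
label by a path of chords. The number of chords is the number of points minus
the number of labels, and any two chords cross at most once.

\begin{lemma}
\label{lem:glue}
Every split has cost at most $(\sum_i|S_i|)^2$.
\end{lemma}

\begin{proof}
Place optimal drawings of the pairs $(G_i,S_i)$ around a circle, and extend
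their terminals to the circle without crossings. For each $v\in S$, add one more
point labelled $v$ to the circle, and extend it without crossings to the
boundary of a disc that contains everything. A junction with at most
$\sum_i|S_i|$ chords completes the drawing.
\end{proof}

Planar splits are much cheaper. To prove this, we must bring the terminals to
the outside of a planar drawing.

\begin{lemma}
\label{lem:leaves}
Let $D$ be a connected planar graph with $\Delta(D)\leq3$, and attach $s$ new
pendant edges to arbitrary nodes of $D$. The resulting graph can be drawn in a
disc, with the $s$ new leaves on the boundary, with $\Oh{|D|+s^2}$ crossings.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil\sqrt{|D|}\rceil$, and divide $D$ into layers by distance from
a fixed node. For some $j$, at most $2\ell$ edges join layers $i-1$ and $i$ with
$i\equiv j\pmod\ell$. Cut each of these edges into two pendant edges. There are
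now $s'\leq s+4\ell$ pendant edges to be drawn.

Each component of what remains of $D$ lies within $\ell$ consecutive layers. Its
nodes in the first of these layers lie on a common face, since the earlier
layers induce a connected subgraph. Draw the component in a disc of its own with
this face outside. Draw each of its pendant edges alongside a shortest path to
the first layer, and from there to the boundary. Such a curve crosses at most
$3\ell$ edges of the component. We may assume that no two of these curves cross,
since otherwise we can exchange their tails and cut out any loops.

Finally, use one junction, as in Lemma~\ref{lem:glue}, to rejoin the cut edges
and to lead the $s$ new edges to the outside. There are at most
$3\ell s'+(s')^2=\Oh{|D|+s^2}$ crossings.
\end{proof}

\begin{lemma}
\label{lem:planar}
A planar split of width $q\geq1$ with $p$ pieces has cost $\Oh{q^2p+|S|^2}$, and
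satisfies $\sum_i|S_i|^2=\Oh{q^2p+|S|^2}$.
\end{lemma}

\begin{proof}
Let $D$ and $x_1,\dots,x_p$ be as in the definition. For each $v\in S$, choose a
piece $G_i$ that contains $v$, and attach a pendant edge labelled $v$ to $x_i$.
Let $s_x$ be the number of pendant edges attached to a node $x$. Then
$|S_i|\leq q+s_{x_i}$, which gives the second assertion.

Take the drawing from Lemma~\ref{lem:leaves}. Replace each edge $xy$ of $D$ by
at most $q$ parallel curves, labelled by the shared vertices that lie in the
bags at both $x$ and $y$. To count crossings, note that the drawing in
Lemma~\ref{lem:leaves} has $\Oh{p}$ crossings between edges of $D$, and
$\Oh{|S|\sqrt{p}}$ between edges of $D$ and new edges, and $\Oh{|S|^2}$ between
new edges. So there are now $\Oh{q^2p+|S|^2}$ crossings.

Replace each node $x$ by a small circle, at which its incident curves end. If
$x=x_i$, then put a small optimal drawing of $(G_i,S_i)$ next to this circle,
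and extend its terminals to the circle without crossings. Fill each circle with
a junction. The junction at $x$ has at most $4q+2s_x$ chords, so the junctions
contribute $\Oh{q^2p+|S|^2}$ crossings in total. By the two conditions on the
bags, the branch sets of each vertex $v$ in the different pieces are now
connected by curves labelled $v$. If $v\in S$, then these curves also reach the
boundary.
\end{proof}

It remains to set up the induction. The bound in the next lemma rewards three
kinds of progress: increasing the number of pieces, dividing the set $S$, and
increasing the sum of the squares of the treewidths.

\begin{lemma}
\label{lem:induction}
For each $t\geq5$ there are constants $c$ and $M$ with the following property.
If $G$ is a $K_t$-minor-free graph with at least one edge and no isolated
vertex, and $S\subseteq V(G)$, then
\[
\MCR{G,S}\leq c\,(2\|G\|-1)+150|S|^2-M^2\tau(G)^2.
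\]
\end{lemma}

\begin{proof}
Let $C$ be given by Lemma~\ref{lem:main} with $\lambda=605$. Let
$M:=C(C+1)\geq30$, and let $c$ be large in terms of $C$. Write $s:=|S|$ and
$k:=\tau(G)$. We use induction on $\|G\|$. If $\|G\|=1$, then the left side is
$0$ and the right side is at least $c-4M^2\geq0$. Otherwise, by induction, it
suffices to find a split with $p\geq2$ pieces whose cost $\omega$ satisfies
\begin{equation}
\label{eq:goal}
\omega+150\sum_i|S_i|^2+M^2k^2\;\leq\;c\,(p-1)+150s^2+M^2\sum_i\tau(G_i)^2.
\end{equation}

\Step{Case 1. $s\geq Mk$.}
Apply (T1) with unit weights on $S$, to obtain a separation $(L,R)$. Let $G_1$
be formed by the edges within $L$, and $G_2$ by the other edges. As
$\frac23s+k\leq0.7s$, neither $L$ nor $R$ contains $S$. So both pieces have an
edge, and $|S_1|,|S_2|\leq0.7s$. By Lemma~\ref{lem:glue}, the left side of
\eqref{eq:goal} is at most $(1.96+147+1)s^2\leq150s^2$.

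\Step{Case 2. $s<Mk$ and $k<C$.}
Let $G_1$ be a single edge, and let $G_2$ be formed by the other edges. Then
$|S_1|,|S_2|\leq MC+2$. By Lemma~\ref{lem:glue}, the left side of
\eqref{eq:goal} is bounded in terms of $C$, and so is at most $c$.

\medskip
From now on $s<Mk$ and $k\geq C$. Let $Z$ be given by Lemma~\ref{lem:main}.

\Step{Case 3. Outcome \textup{(a)} holds.}
Note that $m\geq2$. For $i\leq m$, let $G_i$ be formed by the edges with an end
in $X_i$. The remaining edges, if any, form one more piece. All shared vertices
lie in $Z$, so $\sum_i|S_i|\leq s+(C+1)|Z|\leq2Mk$. By Lemma~\ref{lem:glue}, the
left side of \eqref{eq:goal} is at most
\[
151(2Mk)^2+M^2k^2=605M^2k^2\leq M^2\sum_i\tau(G_i)^2.
\]

\Step{Case 4. Outcome \textup{(b)} holds.}
First split $G$ into $G'$ and the graph formed by the remaining edges, if there
are any. Each of these pieces has at most $s+|Z|\leq2Mk$ terminals. Then replace
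$G'$ by the pieces of its planar split. The resulting split of $G$ has
$p\geq k^2/C\geq2$ pieces, and its cost is the sum of the costs of the two
stages. By Lemmas~\ref{lem:glue} and~\ref{lem:planar}, the left side of
\eqref{eq:goal} is $\Oh{C^2p+M^2k^2}$. Since $k^2\leq Cp$, this is at most
$c\,(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t:=\max\{|H|,5\}$, so that $G$ is $K_t$-minor-free. Isolated vertices do
not affect $\MCR{G}$, so we may assume that $G$ has an edge and no isolated
vertex. Lemma~\ref{lem:induction} with $S=\emptyset$ and Lemma~\ref{lem:Mader}
give $\MCR{G}\leq2c\|G\|\leq2cd\,|G|$.
\end{proof}

\end{document}
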